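\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[An explicit norm for Mart\'{\i}n's theorem]{An elementary proof of Mart\'{\i}n's theorem on proximinal subspaces and norm-attaining functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Mart\'{\i}n proved that for each $n\geq 1$ there is a renorming of $c_0$ in which $n$ is both the largest finite codimension of a proximinal subspace and the largest dimension of a linear space of norm-attaining functionals. Its dual and bidual can be taken strictly convex, with all slices of its unit ball of diameter almost two. We give a short, self-contained proof of the whole statement, including the case $n=1$ of Read and Rmoutil. The norm is explicit. Up to finitely many coordinates, its norm-attaining functionals are weighted moment sequences of cubes of analytic functions, and such cubes cannot fill a plane.
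\end{abstract}

\subjclass[2020]{Primary 46B04; Secondary 46B03, 46B20}
\keywords{Proximinal subspace, norm-attaining functional, Read norm, lineability}

\maketitle

\section{Introduction}

A closed subspace $Y$ of a Banach space $X$ is \emph{proximinal} when each point of $X$ has a nearest point in $Y$. Proximinal hyperplanes always exist: they are the kernels of the non-zero members of $\NA(X)$, the set of functionals which attain their norm. I.~Singer \cite[Problem~2.1]{Singer} and G.~Godefroy \cite[Problem~III]{Godefroy}, respectively, asked whether one can go a step further when $X$ is infinite-dimensional:
\begin{verse}
Must $X$ have a proximinal subspace of codimension two?\\
Must $\NA(X)$ contain a linear subspace of dimension two?
\end{verse}
Both answers are negative. C.~J.~Read \cite{Read} settled the first question with a renorming of $c_0$, and M.~Rmoutil \cite{Rmoutil} proved that the same space settles the second. M.~Mart\'{\i}n \cite[Theorem~2.1]{Martin} then showed that the cut-off can be placed at any integer $n$, in a space with additional geometric properties. His result is Theorem~\ref{theorem:main} below, and the purpose of this note is to prove it from textbook facts.

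The argument in \cite{Martin} takes direct sums of a space which solves the case $n=1$, and the difficulty lies in that space. It is quoted from V.~Kadets, G.~L\'opez, M.~Mart\'{\i}n and D.~Werner \cite{KLMW}, whose simplification of Read's work is the simplest earlier treatment known to us. They use a norm of the form $\|x\|_\infty+\sum_k r_k|v_k^*(x)|$. To obtain the functionals $v_k^*$, they first build a dense operator range in $\ell_1$ with no non-zero finitely supported element. Using a theorem on pairs of dense operator ranges with trivial intersection, they then find an injective operator from $\ell_1$ into this range which sends the unit vectors to a dense set of directions. A comparison of sign patterns excludes planes of norm-attaining functionals, and further arguments supply the geometric properties. For the slices of the direct sum, \cite{Martin} also adapts a stability theorem for the diameter two property.

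We replace the construction of the $v_k^*$ by a formula. In its plainest version, the norm on $c_0$ is
\begin{equation}\label{eq:plain}
\|x\|_\infty+\left(\int_0^1\Bigl(\sum_{k=1}^\infty x(k)\,(t/2)^k\Bigr)^4dt\right)^{1/4}.
\end{equation}
A unit vector of $L_4$ is normed by its cube. Hence a plane of norm-attaining functionals would produce a plane of analytic functions, all of which are cubes. This is impossible, because a cube has no simple zeros. Operator ranges, dense sequences of directions and sign patterns are not needed, and the bidual inherits strict convexity directly from $L_4$. The details are in section~\ref{section:main}. At its end we observe that a variant of the norm also gives the main theorem of \cite{Martin-trivial}.

The new ingredients are the integral term in \eqref{eq:plain} and the argument with cubes. The remaining ideas are borrowed, although we prove what we use. Perturbing the norm of $c_0$ by a compact operator is Read's approach. Describing the dual ball as a sum and comparing functionals modulo finitely supported sequences is the scheme of \cite[Lemma~2.1 and Theorem~3.1]{KLMW}, where analytic functions already serve to produce the operator range. Sequences of powers $(t^k)_k$ also occur in work on the complex Bishop--Phelps problem for $c_0$; see \cite{KLMW-rank} and \cite[Lemma~2.1]{Luo}. Smoothing a ball by adding the image of a Hilbert ball is due to G.~Debs, G.~Godefroy and J.~Saint Raymond \cite[Theorem~9]{DGS}. It was applied to Read's space in \cite{KLM}, from which we also take the way of estimating slices. The passage from $1$ to $n$ is that of \cite{Martin}.

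\subsection{Notation and terminology}

All spaces are real. The closed unit ball and the unit sphere of a Banach space $Z$ are $B_Z$ and $S_Z$. We write $c_{00}$ for the finitely supported sequences, $e_k$ for the unit vectors, $\langle z,u\rangle$ for the pairing of $z\in\ell_\infty$ with $u\in\ell_1$, and $L_p$ for $L_p[0,1]$. The space of real-analytic functions on $(-2,2)$ is denoted by $\mathcal A$. A member of $\mathcal A$ which vanishes on a non-trivial interval is zero.

A space is \emph{strictly convex} if its sphere contains no non-trivial segment, and \emph{smooth} if each unit vector has a single norming functional. Three elementary facts will be used: the sum of a norm and a strictly convex norm is strictly convex; a finite $\ell_2$-sum of strictly convex spaces is strictly convex; and a space with strictly convex dual is smooth.

A \emph{slice} of $B_Z$ is a set $\{x\in B_Z\colon f(x)>1-\alpha\}$ with $f\in S_{Z^*}$ and $\alpha>0$. All slices of $B_Z$ have diameter at least $\rho$ exactly when the norm of $Z^*$ is \emph{$\rho$-rough}, meaning that
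$$
\limsup_{\|h\|\to0}\frac{\|f+h\|+\|f-h\|-2\|f\|}{\|h\|}\geq\rho\qquad(f\in Z^*);
$$
see \cite[Proposition~I.1.11]{DGZ}.

\section{An explicit version of the $n$-by-$n$ examples}\label{section:main}

This is the result to be proved.

\begin{theorem}[Mart\'{\i}n]\label{theorem:main}
For every integer $n\geq1$ and every $0<\varepsilon<2$, some Banach space $X_n$ isomorphic to $c_0$ has the following properties:
\begin{itemize}
\item[(a)] $X_n$ has a proximinal subspace of codimension $n$;
\item[(b)] no subspace of $X_n$ of finite codimension $m>n$ is proximinal;
\item[(c)] $\NA(X_n)$ contains a linear subspace of dimension $n$;
\item[(d)] every linear subspace contained in $\NA(X_n)$ has dimension at most $n$;
\item[(e)] $X_n$, $X_n^*$ and $X_n^{**}$ are strictly convex, and $X_n$ and $X_n^*$ are smooth;
\item[(f)] all slices of $B_{X_n}$ have diameter at least $2-\varepsilon$, that is, the norm of $X_n^*$ is $(2-\varepsilon)$-rough.
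\end{itemize}
\end{theorem}

We first define the space for $n=1$. Put $\delta=\varepsilon/4$ and
$$
D=(1-\delta)B_{c_0}+\delta B_{\ell_2}\subset c_0 .
$$
This convex symmetric set is closed, since $B_{\ell_2}$ is weakly compact in $c_0$, and it lies between $(1-\delta)B_{c_0}$ and $B_{c_0}$. So it is the unit ball of an equivalent norm $|\cdot|\geq\|\cdot\|_\infty$ on $c_0$. The dual norm
$$
|u|^*=(1-\delta)\|u\|_{\ell_1}+\delta\|u\|_{\ell_2}\qquad(u\in\ell_1)
$$
is strictly convex. We keep the symbol $|\cdot|$ for the bidual norm on $\ell_\infty$.

For $z\in\ell_\infty$, define $Rz\in\mathcal A$ by
$$
[Rz](t)=\delta\sum_{k=1}^\infty z(k)\,(t/2)^k .
$$
As a map from $\ell_\infty$ to $L_4$, $R$ is one-to-one, and $\|Rz\|_{L_4}\leq\delta\|z\|_\infty$. From now on, $X$ is the space $c_0$ with the norm
$$
\|x\|=|x|+\|Rx\|_{L_4},
$$
which satisfies
\begin{equation}\label{eq:equivalent}
\|x\|_\infty\leq|x|\leq\|x\|\leq(1+\delta)|x|.
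\end{equation}
The adjoint of $R\colon c_0\longrightarrow L_4$ is given by
$$
[R^*g](k)=\delta\,2^{-k}\int_0^1g(t)\,t^k\,dt\qquad(g\in L_{4/3}),
$$
and termwise integration shows that $\langle z,R^*g\rangle=\int_0^1g\,Rz$ for all $z\in\ell_\infty$.

The first lemma describes the norming functionals.

\begin{lemma}\label{lemma:norming}
Let $z\in X^{**}=\ell_\infty$ be non-zero, and put $\varphi=Rz/\|Rz\|_{L_4}$. Then $\|z\|=|z|+\|Rz\|_{L_4}$, and every $f\in B_{X^*}$ with $\langle z,f\rangle=\|z\|$ has the form
$$
f=u+R^*(\varphi^3),\qquad\text{where }\ |u|^*\leq1\ \text{ and }\ \langle z,u\rangle=|z|.
$$
\end{lemma}

\begin{proof}
The map $x\longmapsto(x,Rx)$ embeds $X$ isometrically in $(c_0,|\cdot|)\oplus_1L_4$. By the Hahn--Banach theorem,
$$
B_{X^*}=\bigl\{u+R^*g\colon |u|^*\leq1,\ \|g\|_{L_{4/3}}\leq1\bigr\}.
$$
For $f=u+R^*g$ as above,
$$
\langle z,f\rangle=\langle z,u\rangle+\int_0^1g\,Rz\leq|z|+\|Rz\|_{L_4}.
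$$
Since $u$ and $g$ vary independently, the supremum over $B_{X^*}$ equals the right-hand side. If $f$ attains it, then $\langle z,u\rangle=|z|$ and $\int_0^1g\varphi=1$. The case of equality in H\"older's inequality gives $g=\varphi^3$.
\end{proof}

\begin{corollary}\label{corollary:convex}
$X^*$ and $X^{**}$ are strictly convex.
\end{corollary}

\begin{proof}
As $R$ is one-to-one, $z\longmapsto\|Rz\|_{L_4}$ is a strictly convex norm on $\ell_\infty$. Hence the norm of $X^{**}$ is strictly convex. Next, let $f_1,f_2\in S_{X^*}$ satisfy $\|f_1+f_2\|=2$, and choose $z\in S_{X^{**}}$ with $\langle z,f_1\rangle=\langle z,f_2\rangle=1$. The lemma gives $f_i=u_i+R^*(\varphi^3)$, with the same $\varphi$ for $i=1,2$, where $|u_i|^*\leq1$ and $\langle z,u_1+u_2\rangle=2|z|$. Thus $|u_1+u_2|^*=2$. Strict convexity of $|\cdot|^*$ yields $u_1=u_2$, so $f_1=f_2$.
\end{proof}

The next lemma is the main step.

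\begin{lemma}\label{lemma:cubes}
$\NA(X)$ contains no two-dimensional linear subspace.
\end{lemma}

\begin{proof}
We begin with two observations.

\smallskip
(i) \emph{If $0\neq f\in\NA(X)$, then $f-R^*(\varphi^3)\in c_{00}$ for some non-zero $\varphi\in\mathcal A$.}

A scalar factor can be absorbed into $\varphi$, so assume that $f(x)=\|f\|=\|x\|=1$ with $x\in X$. Apply Lemma~\ref{lemma:norming} with $z=x$. The functional $u=f-R^*(\varphi^3)$ attains its supremum over $D$ at $x/|x|$. Write this point as $(1-\delta)a+\delta b$ with $a\in B_{c_0}$ and $b\in B_{\ell_2}$. Then $u$ attains its supremum over $B_{c_0}$ at $a$. So $u(k)=0$ whenever $|a(k)|<1$, which is the case for all large $k$.

\smallskip
(ii) \emph{If $g\in\mathcal A$ and $R^*g\in c_{00}$, then $g=0$.}

For some $N$, the function $t^Ng(t)$ is orthogonal on $[0,1]$ to all polynomials. By the Weierstrass approximation theorem it vanishes on $[0,1]$, so $g=0$.

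\smallskip
Suppose now that $f_1,f_2$ are linearly independent and that their span lies in $\NA(X)$. For $c\in\R$, let $\varphi_1,\varphi_2,\psi_c$ be non-zero functions given by (i) for $f_1$, $f_2$ and $f_2-cf_1$, respectively. Then $R^*(\varphi_2^3-c\varphi_1^3-\psi_c^3)\in c_{00}$, so $\varphi_2^3-c\varphi_1^3=\psi_c^3$ by (ii). Take an open interval $J$ on which $\varphi_1$ has no zeros. On $J$, the function $h=(\varphi_2/\varphi_1)^3$ satisfies
$$
h-c=(\psi_c/\varphi_1)^3\qquad\text{for every }c\in\R.
$$
Given $t\in J$, choose $c=h(t)$. The right-hand side is then the cube of a differentiable function which vanishes at $t$, so $h'(t)=0$. Therefore $h$ is constant on $J$. If $c$ is its value, then $\psi_c$ vanishes on $J$. Hence $\psi_c=0$, a contradiction.
\end{proof}

The last lemma will provide long segments inside slices.

\begin{lemma}\label{lemma:slices}
For every $x\in X$ there is a weakly null sequence $(y_k)$ in $X$ with
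$$
\limsup_k\|x\pm y_k\|\leq\|x\|\qquad\text{and}\qquad\|y_k\|\geq(1-2\delta)\|x\|\quad\text{for all }k.
$$
\end{lemma}

\begin{proof}
Put $y_k=(1-\delta)|x|e_k$. This sequence is weakly null and, by \eqref{eq:equivalent},
$$
\|y_k\|\geq(1-\delta)|x|\geq\frac{1-\delta}{1+\delta}\|x\|\geq(1-2\delta)\|x\|.
$$
Write $x=|x|\bigl((1-\delta)a+\delta b\bigr)$ with $a\in B_{c_0}$ and $b\in B_{\ell_2}$. Adding $\pm y_k$ to $x$ replaces $a$ by $a\pm e_k$, whose supremum norm is at most $1+|a(k)|$. Hence $|x\pm y_k|\leq(1+|a(k)|)\,|x|$. Since $a(k)\to0$ and $\|Ry_k\|_{L_4}\leq2^{-k}|x|\to0$, the upper estimate follows.
\end{proof}

It remains to put $n$ copies of $X$ together.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $X_n$ be the $\ell_2$-sum of $n$ copies of $X$. It is isomorphic to $c_0$, and $X_n^*$ and $X_n^{**}$ are the $\ell_2$-sums of $n$ copies of $X^*$ and $X^{**}$, respectively.

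(a). Pick $v\in S_X$ and $f\in S_{X^*}$ with $f(v)=1$. The subspace $Y=(\ker f)^n$ has codimension $n$. For $x=(x_i)\in X_n$ and $y=(y_i)\in Y$ we have $\|x-y\|^2\geq\sum_if(x_i)^2$, with equality when $y_i=x_i-f(x_i)v$ for all $i$. So $Y$ is proximinal.

(d). Let $(f_i)\in S_{X_n^*}$ attain its norm at $(x_i)\in S_{X_n}$. Then
$$
1=\sum_if_i(x_i)\leq\sum_i\|f_i\|\|x_i\|\leq\frac12\sum_i\bigl(\|f_i\|^2+\|x_i\|^2\bigr)=1.
$$
Thus $f_i(x_i)=\|f_i\|\|x_i\|$ and $\|f_i\|=\|x_i\|$, which shows that $f_i\in\NA(X)$ for each $i$. Consequently, if $W\subset\NA(X_n)$ is a linear subspace, its $n$ coordinate projections are linear subspaces contained in $\NA(X)$. Each has dimension at most one by Lemma~\ref{lemma:cubes}, so $\dim W\leq n$.

(b) and (c). Let $Y\subset X_n$ be proximinal and of finite codimension $m\geq1$. Every $f\in Y^\perp=(X_n/Y)^*$ attains its norm at a norm-one element of the finite-dimensional space $X_n/Y$. By proximinality, this element has a representative of norm one. Hence the $m$-dimensional space $Y^\perp$ lies in $\NA(X_n)$. So (a) implies (c), and (d) implies (b).

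(e). By Corollary~\ref{corollary:convex}, the $\ell_2$-sums $X_n^*$ and $X_n^{**}$ are strictly convex. It follows that $X_n$ and $X_n^*$ are smooth, and that $X_n\subset X_n^{**}$ is strictly convex.

(f). Applying Lemma~\ref{lemma:slices} in each coordinate, we see that it holds with $X_n$ in place of $X$. Let $S$ be a slice of $B_{X_n}$, let $x\in S$ have norm less than one, and take the corresponding weakly null sequence $(y_k)$. For large $k$, both $x+y_k$ and $x-y_k$ belong to $S$. Therefore
$$
\diam S\geq2(1-2\delta)\|x\|=(2-\varepsilon)\|x\|.
$$
As $\|x\|$ can be taken arbitrarily close to one, $\diam S\geq2-\varepsilon$.
\end{proof}

We close with two variants of the norm. Neither is needed for the theorem.

\begin{remark}
The summand $\delta B_{\ell_2}$ of $D$ serves only to make $X^*$ strictly convex, and the factor $\delta$ in $R$ serves only for (f). Lemmas~\ref{lemma:norming} and~\ref{lemma:cubes} hold with the same proofs when $D=B_{c_0}$ and that factor is dropped. So the norm \eqref{eq:plain} already answers the questions of Singer and Godefroy, and its $\ell_2$-sums satisfy (a)--(d).
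\end{remark}

\begin{remark}
Mart\'{\i}n \cite[Theorem~1]{Martin-trivial} constructed a space in which no interior point of a segment joining two linearly independent norm-attaining functionals attains its norm. We obtain such a space if we replace $L_4$ by $L_6$ and $(t/2)^k$ by $(t/2)^k/k!$ in the definition of $X$.

The proofs above then work with fifth powers in place of cubes, and every $Rz$ is an entire function. Let $f_1$, $f_2$ and $f_3=f_1+f_2$ be non-zero and attain their norms at $x_1,x_2,x_3\in S_X$. Observations (i) and (ii) in the proof of Lemma~\ref{lemma:cubes} give $\varphi_1^5+\varphi_2^5=\varphi_3^5$, where $\varphi_i$ is a non-zero multiple of $Rx_i$. It is classical that meromorphic functions $F,G$ on $\mathbb C$ with $F^m+G^m=1$ for an integer $m\geq4$ are constant \cite{Gross}. Hence $\varphi_1$ and $\varphi_2$ are proportional, and $x_1=\pm x_2$. Since the space is smooth, $f_1$ and $f_2$ are linearly dependent. This proves the claim, as norm attainment is preserved by scalar multiples.
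\end{remark}

\begin{thebibliography}{99}

\bibitem{DGS} G.~Debs, G.~Godefroy, and J.~Saint Raymond, Topological properties of the set of norm-attaining linear functionals, \emph{Canad. J. Math.} \textbf{47} (1995), 318--329.

\bibitem{DGZ} R.~Deville, G.~Godefroy, and V.~Zizler, \emph{Smoothness and renormings in Banach spaces}, Longman, Harlow, 1993.

\bibitem{Godefroy} G.~Godefroy, The Banach space $c_0$, \emph{Extracta Math.} \textbf{16} (2001), 1--25.

\bibitem{Gross} F.~Gross, On the equation $f^n+g^n=1$, \emph{Bull. Amer. Math. Soc.} \textbf{72} (1966), 86--88.

\bibitem{KLM} V.~Kadets, G.~L\'opez, and M.~Mart\'{\i}n, Some geometric properties of Read's space, \emph{J. Funct. Anal.} \textbf{274} (2018), 889--899; arXiv:1704.00791.

\bibitem{KLMW} V.~Kadets, G.~L\'opez, M.~Mart\'{\i}n, and D.~Werner, Equivalent norms with an extremely nonlineable set of norm attaining functionals, \emph{J. Inst. Math. Jussieu} \textbf{19} (2020), 259--279; arXiv:1709.01756.

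\bibitem{KLMW-rank} V.~Kadets, G.~L\'opez, M.~Mart\'{\i}n, and D.~Werner, Norm attaining operators of finite rank, arXiv:1905.08272.

\bibitem{Luo} X.~Luo, A bounded closed convex set in $c_0(\mathbb C)$ without modulus support functionals, preprint (2026), arXiv:2610.36771.

\bibitem{Martin} M.~Mart\'{\i}n, On proximinality of subspaces and the lineability of the set of norm-attaining functionals of Banach spaces, \emph{J. Funct. Anal.} \textbf{278} (2020); arXiv:1805.05979.

\bibitem{Martin-trivial} M.~Mart\'{\i}n, A Banach space whose set of norm-attaining functionals is algebraically trivial, \emph{J. Funct. Anal.} \textbf{288} (2025); arXiv:2406.07273.

\bibitem{Read} C.~J.~Read, Banach spaces with no proximinal subspaces of codimension 2, \emph{Israel J. Math.} \textbf{223} (2018), 493--504; arXiv:1307.7958.

\bibitem{Rmoutil} M.~Rmoutil, Norm-attaining functionals need not contain 2-dimensional subspaces, \emph{J. Funct. Anal.} \textbf{272} (2017), 918--928; arXiv:1503.06112.

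\bibitem{Singer} I.~Singer, \emph{The theory of best approximation and functional analysis}, SIAM, Philadelphia, 1974.

\end{thebibliography}

\end{document}
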